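\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Fixed points of BRW smoothing transforms with infinitely many summands:
a trichotomy, and the impossibility of a general criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when the equation $W\overset{d}{=}\sum_{i=1}^{L}X_{i}W_{i}$ has a nonzero
nonnegative solution, where $L$ may be infinite and no moment condition is imposed.
Exact criteria are known for $L<\infty$ (Liu, 1998) and for elementary solutions
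(Iksanov, 2004). We prove that they have no extension to the general case, and we locate
the obstruction exactly. The intensity measures of the point process $\{X_i\}$ fall into
three explicit classes. In the first class there is never a solution, and in the second
there always is one. For every intensity measure in the third class, the laws of
$\{X_i\}$ which have this intensity and admit a solution form a complete analytic set.
This set is not Borel, so no countable system of moment conditions, integral tests or
limit relations describes it. When the characteristic exponent equals one, uniqueness up
to scale is complete coanalytic in the same sense. The proof associates with every
countably infinite rooted tree a Poisson cluster process of the given intensity whose
transform has a fixed point if and only if the tree has an infinite branch.
\end{abstract}

\section{Introduction}

Let $Z$ be a point process on $(0,\infty)$, that is, a random locally finite counting
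measure. Its points, in some measurable enumeration, are $\{X_i\}_{i=1}^{L}$, and the
value $L=\infty$ is allowed. Let $\chi$ be the intensity measure of $Z$, and put
\[
m(\theta):=\E\sum_{i=1}^{L}X_i^{\theta}=\int_0^\infty x^\theta\chi(dx)\in[0,\infty],
\qquad\theta\geq0 .
\]
The associated \emph{branching random walk (BRW)} starts with one individual at the
origin. Every individual has children whose displacements form an independent copy of
$\{-\log X_i\}_{i=1}^L$. We write $|v|$ for the generation of an individual $v$ and
$S(v)$ for its position.

The \emph{BRW smoothing transform} $\T$ sends a distribution on $[0,\infty)$ to the
distribution of $\sum_{i=1}^LX_iW_i$, where the $W_i$ have the given distribution and
are independent of each other and of $Z$. Its \emph{fixed points} are the distributions
of the finite nonnegative solutions to
\begin{equation}\label{fp}
W\overset{d}{=}\sum_{i=1}^{L}X_iW_i .
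\end{equation}
In terms of the Laplace--Stieltjes transform (LST) $\varphi$ of $W$, this reads
\begin{equation}\label{fe}
\varphi(t)=\E\prod_{i=1}^{L}\varphi(tX_i),\qquad t\geq0 .
\end{equation}

The first question about \eqref{fp} is whether it has a nonzero solution. Suppose that
$\E L>1$. For almost surely (a.s.) finite $L$ the answer is yes if and only if
\begin{equation}\label{liu}
m(\theta)\leq1\quad\text{for some }\theta\in(0,1].
\end{equation}
This goes back to Durrett and Liggett (1983). In the stated generality, sufficiency is
due to Liu (1998), and necessity can be found in Alsmeyer and Meiners (2012). Iksanov
(2004) took up the case of infinitely many summands. Extending Biggins (1977) and Lyons
(1997), he gave an integral test which is necessary and sufficient for the existence of
an \emph{elementary} fixed point, meaning one with $1-\varphi(t)\sim ct^{\alpha}$ as
$t\to0$. Further sufficient conditions come from the derivative martingale and its
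relatives; see Biggins and Kyprianou (2004, 2005), Chen (2015), and Boutaud and Maillard
(2020). These results leave the general case undecided. In particular, the description
of all fixed points by Alsmeyer, Biggins and Meiners (2012) takes existence as a
separate hypothesis, their (A5).

One would expect the missing criterion to be \eqref{liu} itself, or \eqref{liu}
together with some integral test. We determine exactly for which intensity measures
\eqref{liu} is sufficient. For every other intensity measure satisfying \eqref{liu}, we
prove that existence of a fixed point is not a Borel property of the law of $Z$. No test
of the expected kind can therefore be both necessary and sufficient.

Section 2 states the results and Section 3 proves them. Section 4 draws the
consequences for hypothesis (A5). Section 5 comments on the sources of the methods, and
the Appendix holds two auxiliary lemmas.

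The following notation is used throughout.\newline
(a) $\nu$ is the image of $\chi$ under $x\mapsto-\log x$, so that
$m(\theta)=\int e^{-\theta s}\nu(ds)$.\newline
(b) $\psi(z):=1-e^{-z}$ and $q(z):=\psi(z)/z$, with $q(0):=1$. The function $q$
decreases, and $q(z)\geq e^{-z}=1-\psi(z)$.\newline
(c) The \emph{profile} of a fixed point with LST $\varphi$ is
$u(x):=1-\varphi(e^{-x})$, $x\in\R$. Rescaling the fixed point translates $u$. We have
$0<u<1$ and $u(+\infty)=0$. Since $1-\varphi$ is nondecreasing and concave,
\begin{equation}\label{harnack}
e^{-h}u(x)\leq u(x+h)\leq u(x),\qquad x\in\R,\ h\geq0 .
\end{equation}
(d) If $W$ solves \eqref{fp} with weights $X_i^\gamma$, $0<\gamma\leq1$, then
$t\mapsto\E\exp(-t^\gamma W)$ is the LST of a fixed point of $\T$. This is the
\emph{stable transformation}.

We also adopt two conventions.\newline
(\textbf{C1}) The point mass $\delta_0$ is not counted as a fixed point.\newline
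(\textbf{C2}) $m(0)=\E L\in(1,\infty]$. Otherwise there is no fixed point, except in
the trivial case $L=1$, $X_1=1$ a.s.

\section{Results}

\subsection{The existence and uniqueness}

The function $m$ is convex and lower semicontinuous. Hence, if \eqref{liu} holds,
\[
\{\theta\in[0,1]:m(\theta)\leq1\}=[\alpha,\beta]\quad\text{with }0<\alpha\leq\beta\leq1 .
\]
The letters $\alpha$ and $\beta$ keep this meaning in Sections 2 and 3.

The laws of point processes on $(0,\infty)$ form a Polish space under convergence in
distribution with respect to the vague topology. Let $\cQ_\chi$ be the set of laws with
intensity $\chi$. For locally finite $\chi$ it is a $G_\delta$ set, hence Polish, because
$\E\int f\,dZ$ is a lower semicontinuous function of the law for every continuous,
compactly supported $f\geq0$. Define
\begin{align*}
\mathcal{E}_\chi&:=\{Q\in\cQ_\chi:\ \T\text{ has a fixed point}\},\\
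\mathcal{U}_\chi&:=\{Q\in\cQ_\chi:\ \T\text{ has exactly one fixed point up to scale}\}.
\end{align*}
Recall that a subset of a Polish space is \emph{analytic} if it is a projection of a
Borel set. An analytic set is \emph{complete} if every analytic subset of $\N^{\N}$ is
its preimage under some continuous map. Complements of (complete) analytic sets are
called (complete) \emph{coanalytic}. Complete sets of either kind are not Borel.

\begin{theorem}\label{main}
Every intensity measure $\chi$ belongs to exactly one of the following cases.

\emph{(a)} $m(\theta)>1$ for all $\theta\in[0,1]$. Then $\mathcal{E}_\chi=\emptyset$.

\emph{(b)} Condition \eqref{liu} holds and $m(\theta)<\infty$ for some
$\theta\in[0,\alpha)$. Then $\mathcal{E}_\chi=\cQ_\chi$. If $\alpha=1$, then also
$\mathcal{U}_\chi=\cQ_\chi$.

\emph{(c)} Condition \eqref{liu} holds and $m(\theta)=\infty$ for all
$\theta\in[0,\alpha)$. Then $\mathcal{E}_\chi$ is a complete analytic subset of
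$\cQ_\chi$. If $\alpha=1$, then $\mathcal{U}_\chi$ is a complete coanalytic subset of
$\cQ_\chi$.
\end{theorem}

Part (c) is the main result. Part (a) is known, and the uniqueness in (b) follows from
Alsmeyer, Biggins and Meiners (2012) once existence has been shown. The restriction to
$\alpha=1$ concerns only the statements on uniqueness.

Expectations of measurable functionals of $Z$, or of the whole BRW, are Borel functions
of the law of $Z$. So is anything obtained from them by limits, series, integrals and
countable suprema. All the conditions mentioned in the Introduction are of this form.
By (c), no condition of this form is equivalent to existence, even if it is allowed to
depend on $\chi$ in an arbitrary way. There is also no universal way of producing a
fixed point.

\begin{corollary}\label{noconstr}
In case \emph{(c)} there is no Borel map from $\cQ_\chi$ to the distributions on
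$[0,\infty)$ which returns a fixed point of $\T$ whenever $\T$ has one.
\end{corollary}

Thus any measurably specified procedure, such as normalizing a martingale or passing to
the limit in truncated equations, fails for some transform which does have a fixed
point.

\subsection{Transforms indexed by trees}

Let $\Pi$ be the set of maps $\pi:\{1,2,\ldots\}\to\{0,1,\ldots\}$ with $\pi(k)<k$ for
all $k$. It is compact in the product topology. We regard $\pi$ as the tree with root
$0$ in which $\pi(k)$ is the parent of $k$. A \emph{branch} of $\pi$ is an infinite set
$\{0=k_0<k_1<\ldots\}$ with $\pi(k_{i+1})=k_i$ for all $i$. Theorem \ref{main}(c) rests
on the next result.

\begin{theorem}\label{tree}
Let $\chi$ be as in Theorem \emph{\ref{main}(c)}. There is a continuous map
$\pi\mapsto Q_\pi$ from $\Pi$ to $\cQ_\chi$, whose values are laws of Poisson cluster
processes, with the following properties.

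\emph{(a)} $Q_\pi\in\mathcal{E}_\chi$ if and only if $\pi$ has a branch.

\emph{(b)} If $\alpha=1$, then $Q_\pi\in\mathcal{U}_\chi$ if and only if $\pi$ has
exactly one branch.
\end{theorem}

Here is the idea. We cut from $\nu$ a sequence of small pieces $\lambda_k$, located near
rapidly increasing points $a_k$. Children with displacement in $\lambda_k$ are born only
in rare and very large litters, whose frequency is about $e^{-\alpha a_{\pi(k)}}$. The
population becomes large enough to contain such a litter only after a displacement of
size at least $a_{\pi(k)}$ has been used. In this sense a jump to the scale of a vertex
unlocks the jumps to the scales of its children. The rest of $\nu$ is unlocked so slowly
that the part available at any given scale is subcritical. Hence the mass of a fixed
point must pass through infinitely many scales. It can do so along a branch. We show
that every other route is too expensive, by studying a Markov chain attached to an
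arbitrary solution of \eqref{fe}.

\section{Proofs of the results}

In Subsections 3.1--3.4, $\chi$ is as in Theorem \ref{main}(c).

\subsection{The point processes}

Since $m(\alpha)\leq1$ and $m(\theta)=\infty$ for $\theta<\alpha$,
\begin{equation}\label{heavy}
\limsup_{a\to\infty,\ a\in\N}\ \frac1a\log\int_{(a,a+1]}e^{-\alpha s}\nu(ds)=0 .
\end{equation}
We first choose parameters, none of which depends on $\pi$. Put $a_0=d_0=0$, $\nu_0=0$
and $\kappa_0=\eta_0=1/2$. Let $r\geq1$ and suppose that the objects with index $r-1$
have been defined. Set
\[
\kappa_r:=\frac12\int_{(a_{r-1}+1,\infty)}e^{-s}\nu(ds)\in(0,\kappa_{r-1}].
\]
By \eqref{heavy} there is a large integer $a_r$ such that, with
$d_r:=\alpha\eta_{r-1}a_r/10$, we have
$\int_{(a_r,a_r+1]}e^{-\alpha s}\nu(ds)\geq2e^{-d_r}$ and
\begin{align}
e^{d_r}&\geq24\cdot4^r\,a_r\,\kappa_r^{-2}\,e^{2a_{r-1}},\label{P1}\\
\sum_{n>d_r/(r+1)}e^{-n\kappa_r/2}&\leq2^{-r}.\label{P2}
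\end{align}
In particular $2a_{r-1}+4\leq d_r\leq\alpha a_r/20$. Let $\lambda_r$ be the multiple of
$\nu|_{(a_r,a_r+1]}$ for which
\[
\int e^{-\alpha s}\lambda_r(ds)=e^{-d_r}.
\]
Then $\lambda_r\leq\nu/2$. Define the nonnegative finite measures
\[
\rho_r:=\nu|_{[-r,\,a_{r-1}+1]}-\nu_{r-1},\qquad\nu_r:=\nu_{r-1}+\rho_r+\lambda_r ,
\]
and put $m_r(\theta):=\int e^{-\theta s}\nu_r(ds)$ and $\mu_r:=m_r(\alpha)$; thus
$\mu_0=0$. The measure $\nu_r$ is concentrated on $[-r,a_r+1]$, and
$\nu-\nu_r\geq\frac12\nu|_{(a_{r-1}+1,\infty)}$. Therefore
\begin{equation}\label{subcr}
m_r(\theta)\leq1-\kappa_r,\qquad\alpha\leq\theta\leq\beta .
\end{equation}
As $m_r$ is continuous, we can complete the inductive step by choosing
$\eta_r\in(0,1/2]$ with $m_r(\alpha(1-\eta_r))\leq1-\kappa_r/2$. Then the measure
$U_r:=\sum_{n\geq0}\nu_r^{*n}$ satisfies
\begin{equation}\label{green}
\int e^{-\alpha(1-\eta_r)y}\,U_r(dy)\leq2/\kappa_r .
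\end{equation}
Finally put
\[
p_r:=\exp(-\alpha a_r+6d_r),\qquad r\geq0 .
\]
Note that $p_0=1$ and $\nu=\sum_{k\geq1}(\rho_k+\lambda_k)$. For $r\geq1$ we have
$p_r\leq p_{r-1}/2$, $\alpha a_r\geq1$ and $a_1+\ldots+a_r\leq\frac32a_r$.

Now fix $\pi\in\Pi$. With $\rho_0:=0$, set
\[
\sigma_j:=\rho_j+\sum_{k:\,\pi(k)=j}\lambda_k,\qquad j\geq0 .
\]
Independently for each $j\geq0$, take a Poisson number, with mean $p_j$, of independent
Poisson processes on $\R$ with intensity $\sigma_j/p_j$. We call their union
\emph{batch $j$}. Let $\{-\log X_i\}$ be the union of all batches, and let $Q_\pi$ be the
law of $\{X_i\}$. Since $\sum_j\sigma_j=\nu$, we have $Q_\pi\in\cQ_\chi$. For measurable
$w:\R\to[0,1]$,
\begin{equation}\label{pgfl}
1-\E\prod_{i=1}^L\bigl(1-w(-\log X_i)\bigr)
=\psi\Bigl(\sum_{j\geq0}p_j\,\psi\Bigl(\frac1{p_j}\int w\,d\sigma_j\Bigr)\Bigr).
\end{equation}
If $w$ has compact support, the right-hand side depends on only finitely many values of
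$\pi$. Hence $\pi\mapsto Q_\pi$ is continuous.

We need some vocabulary for paths. A \emph{step} consists of a label and a real size.
For each $k\geq1$ there are two labels of \emph{level} $k$: the \emph{$k$-jump}, which
belongs to batch $\pi(k)$, and the \emph{$k$-filler}, which belongs to batch $k$. Let
$\Lambda$ be the measure on steps which equals $\lambda_k$ on $k$-jumps and $\rho_k$ on
$k$-fillers. Its restriction to levels at most $r$ has size marginal $\nu_r$, and its
restriction to batch $j$ has size marginal $\sigma_j$. We may and do regard the Poisson
processes above as processes of steps.

Consider a sequence of steps, an initial position $Y_0$ and an initial record
$R_0\geq0$. Let $Y_n$ be $Y_0$ plus the sizes of the first $n$ steps. The \emph{record}
$R_n$ is the maximum of $R_0$ and the levels of the first $n$ steps. Put
$\tau_r:=\inf\{n:R_n\geq r\}$. \emph{Stage $r$} is the set of times $\{n:R_n=r\}$, which
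may be empty. Step $n+1$ is \emph{legal} if it belongs to a batch $j\leq R_n$. Every step
of level at most $R_n$ is legal, and a legal step which raises the record is a jump.

Stage $r$ is \emph{regular} if, for every $n$ in it, step $n+1$ is legal and
\begin{equation}\label{speed}
Y_n-Y_{\tau_r}\geq(n-\tau_r)\kappa_r/2-d_r .
\end{equation}
Steps of level at most $r$ have size at least $-r$, so \eqref{speed} can fail only if
$n-\tau_r>d_r/(r+1)$. A sequence of steps is \emph{$r$-regular} if all its stages are
regular when $R_0=r$. For a finite string of $N$ steps we impose the conditions at the
times $n<N$. These notions do not depend on $Y_0$.

If a sequence is $r$-regular, $r\geq1$ and $Y_0\geq a_r$, then
\begin{equation}\label{position}
Y_n\geq a_k-d_k+(n-\tau_k)\kappa_k/2\quad\text{for all }k\geq r\text{ and all }n
\text{ in stage }k .
\end{equation}
Indeed, by induction each later nonempty stage $k$ is entered by a $k$-jump from a
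positive position. The same holds for finite strings at the times $n<N$.

\subsection{A branch yields a fixed point}

\begin{lemma}\label{exist}
Let $b$ be a branch of $\pi$. Then $Q_\pi$ has a fixed point whose profile $u^b$
satisfies, for $r\geq2$,
\[
\tfrac1{15}\,h_r\leq e^{\alpha a_r}u^b(a_r)\leq4h_r,\qquad\text{where}\quad
h_r:=\frac1{1-\mu_r}\prod_{k\in b,\ 1\leq k\leq r}(1-\mu_k)e^{d_k}.
\]
Distinct branches give fixed points which are not rescalings of each other.
\end{lemma}

\begin{proof}
\emph{Step 1: a harmonic function of the record.} Put $e_k:=e^{-d_k}/(1-\mu_k)$ and
$F^0_r:=(1-\mu_r)h_r=\prod_{k\in b,\,1\leq k\leq r}e_k^{-1}$. We have
$e^{-d_k}\leq e_k\leq e^{-d_k}/\kappa_k\leq1$. Hence $F^0\geq1$ and, for $r\geq1$,
\begin{equation}\label{F0}
F^0_r\leq e^{2a_{r-1}}\ \text{ if }r\notin b,\qquad
\kappa_re^{d_r}\leq F^0_r\leq e^{d_r+2a_{r-1}}\ \text{ if }r\in b .
\end{equation}
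Consider the positive operator $(PF)_r:=\sum_{k>r,\ \pi(k)\leq r}e_kF_k$, $r\geq0$.
Exactly one index in this sum lies in $b$, namely the first element of $b$ above $r$. It
contributes $F^0_r$ to $(PF^0)_r$. By \eqref{F0} and \eqref{P1}, each other index $k$
contributes at most $4^{-k}$. Thus
\[
F^0_r\leq(PF^0)_r\leq(1+4^{-r}/3)F^0_r .
\]
Since $(1+2^{-r-1})(1+4^{-r}/3)\leq1+2^{-r}$, the sequence $F^1_r:=(1+2^{-r})F^0_r$
satisfies $PF^1\leq F^1$. So $P^nF^0$ increases to a solution of $F=PF$ with
$F^0\leq F\leq2F^0$. Put $H_r:=F_r/(1-\mu_r)$. Then $1\leq h_r\leq H_r\leq2h_r$,
\begin{equation}\label{H}
H_r=\mu_rH_r+\sum_{k>r,\ \pi(k)\leq r}e^{-d_k}H_k ,
\end{equation}
and $H_r\leq e^{2d_r}$ for $r\geq1$, by \eqref{F0} and \eqref{P1}.

\emph{Step 2: martingales.} In the BRW every individual $v$ carries the string of steps
along its line of descent. Let $\ell(v)$ be the largest level in this string, with
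$\ell=0$ at the root. Call $v$ \emph{$r$-legal} if all these steps are legal when
$R_0=r$. By \eqref{H},
\[
W^{(r)}_n:=\sum_{|v|=n,\ v\ r\text{-legal}}e^{-\alpha S(v)}H_{r\vee\ell(v)}
\]
is a nonnegative martingale with mean $H_r$. Let $W^{(r)}$ be its a.s.\ limit. Splitting
at the first generation gives
\begin{equation}\label{split}
W^{(r)}=\sum_{|v|=1,\ v\ r\text{-legal}}e^{-\alpha S(v)}\,W^{(r\vee\ell(v))}(v)
\quad\text{a.s.},
\end{equation}
where $W^{(\cdot)}(v)$ is computed in the subtree of $v$. The limit may be taken inside
the sum: given the first generation, the conditional means of the terms do not depend on
$n$ and are summable.

The sum $D_n:=\sum_{|v|=n,\ \ell(v)\leq r}e^{-\alpha S(v)}$ has mean $\mu_r^n$, so it
tends to zero a.s. An $r$-legal individual with $\ell(v)>r$ contributes equally to
$W_n^{(r)}$ and $W_n^{(r+1)}$. Hence $W^{(r)}\leq W^{(r+1)}$. By \eqref{split} and
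monotone convergence, $W:=\lim_rW^{(r)}$ solves \eqref{fp} with weights $X_i^\alpha$. It
remains to see that $W$ is finite and not identically zero.

\emph{Step 3: upper bound.} If an individual is $(r+1)$-legal but not $r$-legal, then
its first step of level above $r$ belongs to batch $r+1$. Therefore
\[
W_n^{(r+1)}\leq W^{(r)}_n+H_{r+1}D_n+\sum_{|v|<n,\ \ell(v)\leq r}e^{-\alpha S(v)}V_{v,n},
\]
where $e^{-\alpha S(v)}V_{v,n}$ is the part of $W_n^{(r+1)}$ coming from the children of
$v$ in batch $r+1$. Given the line of descent of $v$, the variable $V_{v,n}$ is nonzero
with probability at most $p_{r+1}$, and by \eqref{H} its mean is at most $H_{r+1}$. By
H\"older's inequality, its moment of order $1-\eta_r$ is at most
$p_{r+1}^{\eta_r}H_{r+1}$. Moreover $p_{r+1}^{\eta_r}\leq e^{-7d_{r+1}}$, because
$\alpha\eta_ra_{r+1}=10d_{r+1}$ and $\eta_r\leq1/2$. Subadditivity of
$z\mapsto z^{1-\eta_r}$, Fatou's lemma, \eqref{green} and \eqref{P1} now give
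\[
\E\bigl(W^{(r+1)}-W^{(r)}\bigr)^{1-\eta_r}\leq\frac2{\kappa_r}\,e^{-5d_{r+1}}
\leq e^{-4d_{r+1}} .
\]
Thus $\sum_r\E\min(1,W^{(r+1)}-W^{(r)})<\infty$, and $W<\infty$ a.s. Put
$u^b(x):=\E\psi(e^{-\alpha x}W)$. The same bound and \eqref{P1} yield
\[
u^b(a_r)\leq H_re^{-\alpha a_r}+\sum_{k\geq r}e^{-4d_{k+1}}\leq2H_re^{-\alpha a_r}
\leq4h_re^{-\alpha a_r}.
\]

\emph{Step 4: lower bound.} Put $w_n(r,x):=\E\psi(e^{-\alpha x}W_n^{(r)})$ and
$\bar w(r,x):=H_re^{-\alpha x}$, so that $w_n\leq\bar w$. The formula \eqref{pgfl}, in
its version for labelled points, gives
\[
w_{n+1}(r,x)=\psi\Bigl(\sum_{j\leq r}p_j\psi(y_j/p_j)\Bigr).
\]
Here $y_j$ is the $\Lambda$-integral of $w_n(r\vee k,x+s)$ over the steps of batch $j$,
where $k$ is the level and $s$ the size of the step. By \eqref{H},
$y:=\sum_{j\leq r}y_j\leq\bar w(r,x)$. Consequently
\[
w_{n+1}(r,x)\geq y\,q(\bar w/p_r)\,q(\bar w)\geq y\exp\bigl(-2\bar w(r,x)/p_r\bigr).
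\]
Also $w_0=\psi(\bar w)\geq\bar w\exp(-2\bar w/p_r)$.

Let $\widehat\bP$ be the law of the Markov chain $(R_n,Y_n)$ which starts at $(r,a_r)$
and, when its record is $r'$, makes a legal step with $\Lambda$-density
$e^{-\alpha s}H_{r'\vee k}/H_{r'}$. This is a probability density by \eqref{H}.
Iterating the inequality above, letting $n\to\infty$ and using $W\geq W^{(r)}$, we get
\[
u^b(a_r)\geq H_re^{-\alpha a_r}\,\widehat\bE
\exp\Bigl(-2\sum_{n\geq0}\bar w(R_n,Y_n)/p_{R_n}\Bigr).
\]
The chain makes $n$ further steps inside stage $k$ with probability at most
$\mu_k^n\leq e^{-n\kappa_k}$. By \eqref{P2}, stage $k$ is irregular with probability at
most $2^{-k}$. So for $r\geq2$ the sequence of steps is $r$-regular with probability at
least $1/2$. On that event, by \eqref{position} and \eqref{P1}, stage $k$ contributes to
the sum over $n$ at most
\[
\frac{e^{2d_k}}{p_k}\,e^{-\alpha(a_k-d_k)}\sum_{i\geq0}e^{-\alpha\kappa_ki/2}
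\leq e^{-3d_k}\,\frac{3a_k}{\kappa_k}\leq4^{-k}.
\]
Hence $u^b(a_r)\geq\frac12e^{-2}H_re^{-\alpha a_r}\geq\frac1{15}h_re^{-\alpha a_r}$. In
particular $W$ is not identically zero. By the stable transformation, $u^b$ is the
profile of a fixed point of $\T$.

\emph{Step 5: two branches.} Distinct branches $b$ and $b'$ have finite intersection.
For large $r\in b$, the bounds just proved and \eqref{F0} give
\[
u^b(a_r)/u^{b'}(a_r)\geq\kappa_re^{d_r-2a_{r-1}}/60,
\]
which is unbounded by \eqref{P1}. By \eqref{harnack}, $u^b$ is not a translate of
$u^{b'}$.
\end{proof}

\subsection{A fixed point yields a branch}

Let $u$ be the profile of an arbitrary fixed point for $Q_\pi$. By \eqref{pgfl},
\[
u=\psi(g),\qquad g:=\sum_{j\geq0}p_j\psi(z_j),\qquad
z_j(x):=\frac1{p_j}\int u(x+s)\sigma_j(ds).
\]
If some $z_j$ were infinite at one point, it would be infinite everywhere by
\eqref{harnack}, contradicting $u(+\infty)=0$. So we may write
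\begin{equation}\label{linear}
u(x)=\sum_{j\geq0}c_j(x)\int u(x+s)\sigma_j(ds),\qquad c_j:=q(g)\,q(z_j)\in(0,1].
\end{equation}
Each $c_j$ is nondecreasing. Since $g\leq\sum_jp_j\leq2$, we have
$g\leq u/q(2)\leq3u$, and therefore
\begin{equation}\label{loss}
1-c_j\leq\psi(g)+\psi(z_j)\leq u+g/p_j\leq4u/p_j .
\end{equation}

Equation \eqref{linear} defines a Markov chain $(Y_n)$. From position $y$ it makes a
step of batch $j$ and size $s$ with $\Lambda$-density $c_j(y)u(y+s)/u(y)$. Let $\bP_x$ be
the law of its steps when $Y_0=x$. The probability of using batch $j$ from position $y$
is
\begin{equation}\label{batchprob}
q(g(y))\,p_j\,\psi(z_j(y))/u(y)\leq p_j/u(y).
\end{equation}
For a measurable set $B$ of strings of $n$ steps, with sizes $s_i$ and batches $j_i$,
\begin{equation}\label{density}
u(x)\bP_x(B)=\int_BC_n(x)\,u(x+s_1+\ldots+s_n)\,d\Lambda^{\otimes n},
\end{equation}
where
\[
C_n(x):=\prod_{i=1}^nc_{j_i}(x+s_1+\ldots+s_{i-1}).
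\]
For a given string, $C_n(x)$ is nondecreasing in $x$ and at most one. The first lemma
shows that it is close to one on regular strings.

\begin{lemma}\label{apriori}
For all sufficiently large $r$:

\emph{(a)} $c_j(2a_{r-1})\geq1/2$ for all $j<r$;

\emph{(b)} $u(a_r)\leq e^{-\alpha a_r+2d_r}$;

\emph{(c)} $C_n(x)\geq1-2^{-r}$ for all $x\geq a_r$ and all $r$-regular strings.
\end{lemma}

\begin{proof}
Let $x_r:=\min\{x\geq0:u(x)\leq p_r/8\}$. By \eqref{loss}, $c_j(x)\geq1/2$ whenever
$j<r$ and $x\geq x_{r-1}$. For such $x$, keep only $\lambda_r$ in \eqref{linear}. Its
total mass is at least $e^{\alpha a_r-d_r}$, so \eqref{harnack} gives
\begin{equation}\label{decay}
u(x+a_r)\leq6e^{-\alpha a_r+d_r}u(x)\leq p_ru(x)\leq u(x)/2,\qquad x\geq x_{r-1}.
\end{equation}
It follows that $x_r\leq x_{r-1}+a_r$. Hence $x_{r-1}\leq2a_{r-1}\leq d_r$ for large
$r$, which proves (a). For (b), use $u(a_r)\leq e^{d_r}u(d_r+a_r)$, the first inequality
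in \eqref{decay}, and $u(d_r)\leq1/8$.

For (c), let $k\geq r$. By (b) and \eqref{harnack},
$u(a_k-d_k)\leq e^{-\alpha a_k+3d_k}$. Beyond $a_k-d_k$, the function $u$ at least halves
over each interval of length $a_k$, by \eqref{decay}. So \eqref{position} and
\eqref{loss} bound the sum of $1-c_{j_{i+1}}(Y_i)$ over the times $i$ of stage $k$ by
\[
\frac4{p_k}\sum_{i\geq0}u(a_k-d_k+i\kappa_k/2)
\leq\frac4{p_k}\cdot\frac{6a_k}{\kappa_k}\,e^{-\alpha a_k+3d_k}
=\frac{24a_k}{\kappa_k}\,e^{-3d_k}\leq4^{-k}.
\]
Summing over $k\geq r$ proves (c).
\end{proof}

We do not know that $u$ is regularly behaved at infinity. The next lemma shows that it
is so near the points visited by the chain. Put $K:=e^{a_1+1}$.

\begin{lemma}\label{ratio}
For every $x$, the following holds $\bP_x$-a.s.: $\inf_nY_n>-\infty$, $R_n\to\infty$, and
for all $h\geq0$ the limit $\Gamma(h):=\lim_nu(Y_n+h)/u(Y_n)$ exists and satisfies
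\[
K^{-1}e^{-\beta h}\leq\Gamma(h)\leq Ke^{-\alpha h}.
\]
If $\alpha=1$, then $\Gamma(h)=e^{-h}$. Furthermore,
\begin{equation}\label{harnack2}
u(x-h)\leq Ke^{\beta h}u(x),\qquad x\in\R,\ h\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $m(\alpha)\leq1$, the sequence $e^{-\alpha Y_n}/u(Y_n)$ is a nonnegative
supermartingale. It is a.s.\ bounded, and $u<1$, so $\inf_nY_n>-\infty$. From any
position $y\geq y_0$, a $k$-jump has probability at least
$c_{\pi(k)}(y_0)e^{-a_k-1}\lambda_k(\R)>0$. By the conditional Borel--Cantelli lemma,
$k$-jumps occur infinitely often for every $k$. Thus $R_n\to\infty$ and
$\limsup_nY_n=\infty$.

For $h\geq0$, monotonicity of the $c_j$ and \eqref{linear} give
\[
\sum_jc_j(y)\int u(y+s+h)\sigma_j(ds)\leq u(y+h).
\]
So $u(Y_n+h)/u(Y_n)$ is a bounded supermartingale. It converges a.s.\ for all rational
$h\geq0$. By \eqref{harnack} its logarithm is $1$-Lipschitz in $h$. The convergence is
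therefore locally uniform on $[0,\infty)$, and $\log\Gamma$ is $1$-Lipschitz and
nonincreasing.

Choose a subsequence of $1$-jumps whose sizes converge to some $s\in[a_1,a_1+1]$. Along
it, pass to the limit in
\[
\frac{u(Y_{n+1}+h)}{u(Y_n)}=\frac{u(Y_{n+1}+h)}{u(Y_{n+1})}\cdot\frac{u(Y_{n+1})}{u(Y_n)} .
\]
This gives $\Gamma(s+h)=\Gamma(h)\Gamma(s)$. Write $\Gamma(s)=e^{-\theta s}$, where
$\theta\in[0,1]$ is random. Then $\Gamma(h)=e^{-\theta h}G(h)$ for a continuous
$s$-periodic function $G:\R\to[K^{-1},K]$.

Now apply \eqref{linear} at $Y_n+h$, divide by $u(Y_n)$, and let $n\to\infty$ along a
subsequence on which $Y_n\to\infty$. By \eqref{loss} and Fatou's lemma,
\[
G(h)\geq\int_{[-h,\infty)}G(h+t)e^{-\theta t}\nu(dt),\qquad h\geq0 .
\]
Replacing $h$ by $h+ks$ and letting $k\to\infty$ extends the integral to $\R$.
Integrating in $h$ over a period then gives $m(\theta)\leq1$. So
$\theta\in[\alpha,\beta]$, and the bounds on $\Gamma$ follow. If $\alpha=1$, then
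$\Gamma(ks)=e^{-ks}$ for all $k$, and the Lipschitz property forces $\Gamma(h)=e^{-h}$.
Finally, the supermartingale property gives
$u(x+h)/u(x)\geq\bE_x\Gamma(h)\geq K^{-1}e^{-\beta h}$, which is \eqref{harnack2}.
\end{proof}

\begin{lemma}\label{follow}
Let $x\in\R$ and $R_0=0$. Then $\bP_x$-a.s.\ all but finitely many stages are regular,
$Y_n\to\infty$, and the set of values of $(R_n)$ differs from some branch of $\pi$ by a
finite set.
\end{lemma}

\begin{proof}
Replacing $u$ by a translate, we may assume that $x=0$. Below, $r$ is large enough for
Lemma \ref{apriori}.

\emph{Step 1: illegal steps.} Suppose that an illegal step is taken from stage $r$.
Either it is taken from a position at most $a_{r+1}$, or the chain has first entered
$(a_{r+1},a_{r+1}+a_r+1]$ using only steps of level at most $r$. By \eqref{density},
\[
\sum_{n\geq0}\bP_0\{R_n\leq r,\ Y_n\in dy\}\leq\frac{u(y)}{u(0)}\,U_r(dy).
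\]
By \eqref{batchprob}, a batch $j>r$ is used from $y$ with probability at most
$2p_{r+1}/u(y)$. By Lemma \ref{apriori}(b), $u(y)\leq p_{r+1}$ for $y\geq a_{r+1}$. Using
\eqref{green}, we find that the probability of our event is at most
\[
\frac{3p_{r+1}}{u(0)}\,U_r\bigl((-\infty,a_{r+1}+a_r+1]\bigr)
\leq\frac{6e^{a_r+1}}{u(0)\kappa_r}\,e^{-4d_{r+1}} .
\]
This is summable in $r$ by \eqref{P1}.

\emph{Step 2: the inequality \eqref{speed}.} By \eqref{harnack2} and monotonicity of
$u$,
\[
u(y+h)/u(y)\leq Ke^{n\kappa_r/2}e^{-\beta h}\quad\text{for all }y\in\R
\text{ and all }h<n\kappa_r/2 .
\]
By \eqref{density} and \eqref{subcr}, from any position the chain makes $n$ steps of
level at most $r$ with total size below $n\kappa_r/2$ with probability at most
$Ke^{n\kappa_r/2}m_r(\beta)^n\leq Ke^{-n\kappa_r/2}$. Apply this at time $\tau_r$ and
sum over $n>d_r/(r+1)$. By \eqref{P2}, the inequality \eqref{speed} fails in stage $r$
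with probability at most $K2^{-r}$.

By the Borel--Cantelli lemma, all but finitely many stages are regular. So every
nonempty stage with large index $r$ is entered by an $r$-jump, and throughout it
$Y_n\geq\inf_iY_i+a_r-d_r\geq2a_{r-1}$. In particular $Y_n\to\infty$.

\emph{Step 3: unnecessary records.} Let $J_r$ be the set of sequences of steps which
begin with a $k$-jump, for some $k>r$ with $\pi(k)<r$, and continue with a $k$-regular
sequence. Let $J_r^n$ be the corresponding set of strings of length $n$. Put
$y_0:=2a_{r-1}$. By Lemma \ref{apriori}(a) and (c), $C_n(y_0)\geq1/4$ on $J^n_r$.

Let $y=y_0+h$ with $h\geq0$. Comparing \eqref{density} for the starting points $y$ and
$y_0$, we obtain
\[
u(y)\bP_y(J_r)\leq u(y)\bP_y(J_r^n)\leq4u(y_0)\,\bE_{y_0}\frac{u(Y_n+h)}{u(Y_n)} .
\]
Let $n\to\infty$. Lemma \ref{ratio} and bounded convergence give
\begin{equation}\label{surgery}
u(y)\bP_y(J_r)\leq4Ke^{-\alpha h}\leq4Ke^{2a_{r-1}}e^{-\alpha y},\qquad y\geq2a_{r-1}.
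\end{equation}

Let $B_r$ be the event that, for some $n$, the first $n$ steps have level at most $r$
and include an $r$-jump, $Y_n\geq2a_{r-1}$, and the remaining steps form an element of
$J_r$. By the Markov property, \eqref{density} and \eqref{surgery},
\[
\bP_0(B_r)\leq\frac{4Ke^{2a_{r-1}}}{u(0)}\sum_{n\geq1}n\,e^{-d_r}\mu_r^{n-1}
\leq\frac{4K}{u(0)}\cdot\frac{e^{2a_{r-1}-d_r}}{\kappa_r^2} .
\]
This is summable by \eqref{P1}, so a.s.\ only finitely many $B_r$ occur.

Now let $r<k$ be consecutive values of $(R_n)$, with $r$ large. Stage $r$ is regular, so
it ends with a $k$-jump and $\pi(k)\leq r$. If $\pi(k)<r$, then $B_r$ occurs, by the end
of Step 2. Hence $\pi(k)=r$. The large record values thus form an infinite line of
descent in $\pi$, which becomes a branch when we add the ancestors of its first element.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{tree}(a).} Combine Lemmas \ref{exist} and
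\ref{follow}.\qed

\subsection{A single branch}

\noindent\textbf{Proof of Theorem \ref{tree}(b).} If $\pi$ has no branch or several
branches, then $Q_\pi\notin\mathcal{U}_\chi$, by part (a) and Lemma \ref{exist}. Suppose
that $\alpha=1$ and that $b$ is the only branch. Let $u$ be the profile of a fixed point.
We attach a constant $A(u)$ to $u$ and show that it determines $u$.

For large $r\in b$, let $G_r$ be the set of $r$-regular sequences whose record values
are exactly the elements of $b\cap[r,\infty)$. Put
\[
v_r(y):=e^yu(y)\bP_y(G_r).
\]
Let $G_r^n$ be the set of $r$-regular strings of length $n$ whose record values form an
initial segment of $b\cap[r,\infty)$. Since $R_n\to\infty$ a.s., we have
$\bP_y(G_r^n)\downarrow\bP_y(G_r)$. On $G^n_r$, Lemma \ref{apriori}(c) gives
$1\leq C_n(y)/C_n(a_r)\leq(1-2^{-r})^{-1}$ for $y\geq a_r$. Compare \eqref{density} for
the starting points $y$ and $a_r$, let $n\to\infty$, and use $\Gamma(h)=e^{-h}$. This
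yields
\begin{equation}\label{flat}
v_r(a_r)\leq v_r(y)\leq(1-2^{-r})^{-1}v_r(a_r),\qquad y\geq a_r .
\end{equation}

Let $k$ be the successor of $r$ in $b$. An element of $G_r$ consists of a string of
steps of level at most $r$ which obeys \eqref{speed}, then a $k$-jump, then an element of
$G_k$. Weight each step of size $s$ by $e^{-s}$. The total weighted $\Lambda$-mass of the
admissible initial strings is at most $(1-\mu_r)^{-1}$. It is at least
$\sum_{n\leq d_r/(r+1)}\mu_r^n$, which is at least $(1-2^{-r})(1-\mu_r)^{-1}$ by
\eqref{P2}. The $k$-jumps have weighted mass $e^{-d_k}$. If we start from $a_r$, the jump
lands above $a_k$. Hence \eqref{density}, Lemma \ref{apriori}(c) and \eqref{flat} give
\[
v_r(a_r)=\bigl(1+O(2^{-r})\bigr)\,\frac{e^{-d_k}}{1-\mu_r}\,v_k(a_k).
\]
The numbers $h_r$ of Lemma \ref{exist} satisfy $h_r=e^{-d_k}h_k/(1-\mu_r)$ exactly.
Therefore the finite limit
\[
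A(u):=\lim_{r\to\infty,\ r\in b}v_r(a_r)/h_r
\]
exists, and it is positive unless $v_r(a_r)=0$ for all large $r\in b$.

Fix $x$. By Lemma \ref{follow}, $\bP_x$-a.s.\ for all large $r\in b$ we have
$Y_{\tau_r}\geq a_r$, and the steps after $\tau_r$ form an element of $G_r$. By the
strong Markov property, $\bP_{Y_{\tau_r}}(G_r)\to1$ in probability. Together with
\eqref{flat}, this shows that $A(u)>0$ and that
\begin{equation}\label{along}
e^{Y_{\tau_r}}u(Y_{\tau_r})/h_r\to A(u)\quad\text{in }\bP_x\text{-probability, as }
r\to\infty\text{ in }b .
\end{equation}

By \eqref{flat}, $A(u(\cdot+h))=e^{-h}A(u)$ for $h\geq0$. So it suffices to prove that
two profiles $u$ and $\tilde u$ with $A(u)=A(\tilde u)$ coincide. Put
$w:=\min(u,\tilde u)$, and let $c_j$ and $\bP_x$ still refer to $u$. The right-hand side
of \eqref{pgfl} is monotone in $w$. When it is written in the form \eqref{linear}, its
coefficients are at least $c_j$, because $w\leq u$ and $q$ decreases. Hence both $u(y)$
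and $\tilde u(y)$ are at least $\sum_jc_j(y)\int w(y+s)\sigma_j(ds)$. In other words,
$w(Y_n)/u(Y_n)$ is a bounded $\bP_x$-supermartingale.

By \eqref{flat} applied to $\tilde u$, we have $e^y\tilde u(y)\geq(A(u)+o(1))h_r$
uniformly in $y\geq a_r$. In view of \eqref{along}, $w(Y_{\tau_r})/u(Y_{\tau_r})\to1$ in
probability. Optional stopping gives $w(x)\geq u(x)$. As $x$ was arbitrary,
$\tilde u\geq u$, and by symmetry $\tilde u=u$.\qed

\subsection{The trichotomy}

\noindent\textbf{Proof of Theorem \ref{main}.} For $n\geq2$ consider the truncated
weights
\[
X_i^{(n)}:=(1-1/n)X_i\,1_{\{i\leq n,\ 1/n\leq X_i\leq n\}},
\]
where zero weights are discarded. They increase to $X_i$. The corresponding functions
$m^{(n)}$ are continuous and increase to $m$. By compactness, if $m>1$ on a compact
interval, then some $m^{(n_0)}$ exceeds one on that interval.

(a) Some $m^{(n_0)}$ exceeds one on $[0,1]$, hence on $[0,\theta]$ for some $\theta>1$.
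The profile of a fixed point, suitably translated, would satisfy the hypotheses of Lemma
\ref{super} for the weights $X_i^{(n_0)}$. Then $u(x)=O(e^{-\theta x})$ as $x\to\infty$,
contrary to \eqref{harnack}.

(b) Choose $\theta\in(0,\alpha)$ with $m(\theta)<\infty$, and $n_0$ with $m^{(n_0)}>1$ on
$[0,\theta]$. Let $n\geq n_0$. Since $m^{(n)}(\alpha)<1$, there is
$\alpha_n\in(\theta,\alpha)$ at which $m^{(n)}$ equals one and has negative derivative.
The truncated weights are bounded in size and in number. By the theorem of Biggins
(1977), equation \eqref{fp} with weights $(X_i^{(n)})^{\alpha_n}$ has a solution with
mean one. The stable transformation turns it into a fixed point for the weights
$X_i^{(n)}$, with LST $\varphi_n$, say.

Its atom at zero is a fixed point, smaller than one, of the offspring generating
function. So $1-\varphi_n(\infty)$ is the survival probability of the $n$-th truncated
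BRW, which is positive and nondecreasing in $n$. After rescaling we may therefore assume
that $1-\varphi_n(1)=\delta$ for all $n\geq n_0$, where $\delta>0$ is fixed and as small
as we wish. Lemma \ref{super}, applied to the weights $X_i^{(n_0)}\leq X_i^{(n)}$, gives
\[
1-\varphi_n(t)\leq Ct^\theta,\qquad t\geq0,\ n\geq n_0 ,
\]
with $C$ independent of $n$. Hence a subsequence of $\varphi_n$ converges locally
uniformly to the LST $\varphi$ of a distribution on $[0,\infty)$, and
$\varphi(1)=1-\delta$. We have $1-\varphi_n(tX_i^{(n)})\leq Ct^\theta X_i^\theta$ and
$\sum_iX_i^\theta<\infty$ a.s. By dominated convergence, $\varphi$ satisfies \eqref{fe}.
For $\alpha=1$, uniqueness is Theorem 3.1 of Alsmeyer, Biggins and Meiners (2012), which
is quoted in Section 4. It applies because $m(\alpha)=1$, by continuity of $m$ on
$[\theta,\alpha]$.

(c) Let $\mathcal{R}$ be the set of pairs consisting of $Q\in\cQ_\chi$ and a fixed point
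for $Q$. It is Borel, because it suffices to check \eqref{fe} at rational $t$, and both
sides are Borel functions of the pair. Its projection $\mathcal{E}_\chi$ is therefore
analytic. Every fixed point has exactly one rescaling with
$2\varphi(1)=1+\varphi(\infty)$. Adding this Borel condition and using Lemma
\ref{dst}(b), we see that $\mathcal{U}_\chi$ is coanalytic.

Let $\Pi_\infty$ be the set of $\pi\in\Pi$ which have a branch. It is complete analytic
by Lemma \ref{dst}(a). By Theorem \ref{tree}(a) it is a continuous preimage of
$\mathcal{E}_\chi$, so $\mathcal{E}_\chi$ is complete.

Given $\pi\in\Pi$, define $\pi'\in\Pi$ by $\pi'(1):=0$, $\pi'(2k+1):=2k-1$ and
$\pi'(2k):=2\pi(k)$ for $k\geq1$. The map $\pi\mapsto\pi'$ is continuous, and $\pi'$ is
a copy of $\pi$ with one extra branch attached at the root. If $\alpha=1$, Theorem
\ref{tree}(b) shows that $Q_{\pi'}\notin\mathcal{U}_\chi$ if and only if
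$\pi\in\Pi_\infty$. So $\mathcal{U}_\chi$ is complete coanalytic.\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{noconstr}.} If $\Phi$ were such a map, then
$\mathcal{E}_\chi=\{Q:(Q,\Phi(Q))\in\mathcal{R}\}$ would be Borel.\qed

\section{The hypothesis (A5) as a particular case}

Alsmeyer, Biggins and Meiners (2012) work with the following hypotheses, in which
$\alpha$ may be any positive number.

\smallskip\noindent
(A1)--(A3) With positive probability some $X_i$ differs from one; $\E L>1$; and
$1=m(\alpha)<m(\theta)$ for all $\theta\in[0,\alpha)$.

\smallskip\noindent
(A4) Either $m(\theta)<\infty$ for some $\theta\in[0,\alpha)$, or
\[
\E\sum_iX_i^\alpha\log X_i\in(-\infty,0)\quad\text{and}\quad
\E\Bigl(\sum_iX_i^\alpha\Bigr)\log^+\Bigl(\sum_iX_i^\alpha\Bigr)<\infty .
\]
(A5) Equation \eqref{fp} with weights $X_i^\alpha$ has a finite nonzero solution.

\smallskip
Their Theorem 3.1 states that under (A1)--(A5) the solution in (A5) is unique in
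distribution up to scale. Their Theorem 2.2 expresses all monotone solutions of
\eqref{fe} in terms of it. They verify (A5) when $L<\infty$ a.s., and under the second
alternative of (A4).

\begin{proposition}\label{A5}
Hypotheses \emph{(A1)--(A4)} imply \emph{(A5)}. Among the laws satisfying
\emph{(A1)--(A3)}, those which satisfy \emph{(A5)} do not form a Borel set. This remains
true if one also requires that $\alpha=1$, that all $X_i<1$, and that
$\E\sum_iX_i|\log X_i|^p<\infty$ for every $p>0$.
\end{proposition}

\begin{proof}
Under the first alternative of (A4), apply the existence part of Theorem \ref{main}(b)
to the weights $X_i^\alpha$. Under the second, use Lyons (1997). For the remaining
assertions take
\[
\chi(dx)=\tfrac12x^{-2}\exp\bigl(-\sqrt{|\log x|}\bigr)\,dx,\qquad0<x<1 .
\]
Then $m(\theta)=\frac12\int_0^\infty e^{(1-\theta)s-\sqrt s}\,ds$, so $m(1)=1$ and
$m(\theta)=\infty$ for $\theta<1$. Every law in $\cQ_\chi$ has all the listed properties,
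and Theorem \ref{main}(c) applies.
\end{proof}

For this intensity, the tree $\pi\equiv0$ gives a transform without any fixed point,
although $\E\sum_iX_i=1$ and the associated random walk is monotone and has increments
with all moments finite. The tree $\pi(k)=k-1$ gives a transform with the same intensity
and exactly one fixed point up to scale.

\section{Comments and some references}

5.1. Under $Q_\pi$ we have $L<\infty$ a.s.\ exactly when every vertex of $\pi$ has
finitely many children. Such a tree has a branch by K\"onig's lemma. Within our family,
the theorem of Liu (1998) is thus K\"onig's lemma, and the difficulty caused by
$L=\infty$ is the failure of that lemma for infinitely branching trees.

\noindent
5.2. Theorem \ref{main}(c) does not rule out exact criteria for special kinds of fixed
points. The test of Iksanov (2004) for elementary fixed points is one; a detailed proof
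is given by Alsmeyer and Iksanov (2009). Nor does it rule out a full description under
extra integrability, as in Alsmeyer and Mallein (2022). We have not used the necessary
conditions stated in Proposition 1 of Iksanov (2004). They include a root of $m=1$ in
$(0,1]$, whereas Liu's theorem and Theorem \ref{tree} give fixed points in cases where
there is no such root.

\noindent
5.3. Writing \eqref{fe} as a linear equation with coefficients depending on the solution
is an old device; see Biggins and Kyprianou (1997) and formula (10) of Iksanov (2004).
Limits of the ratios $u(x+h)/u(x)$ were studied by Durrett and Liggett (1983), who also
introduced the stable transformation. The proof of Lemma \ref{ratio} is modelled on the
boundary-theoretic approach to the Choquet--Deny equation in Doob, Snell and Williamson
(1960). Step 4 of Lemma \ref{exist} is an analytic form of the change of measure of Lyons
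(1997), in the multitype version of Biggins and Kyprianou (2004). The truncation in the
proof of Theorem \ref{main}(b) follows Liu (1998); the uniform bound of Lemma \ref{super}
is what allows $L=\infty$.

\noindent
5.4. A linear precedent for Theorem \ref{tree} is the work of Harris (1957) and Veech
(1963), who related invariant measures of transient Markov chains to paths from infinity.
Proving that a set is complete analytic is a standard way to exclude a classification.
See Kechris (1995) for examples from analysis, and Foreman, Rudolph and Weiss (2011) for
the isomorphism problem of ergodic theory.

\section{Appendix}

\begin{lemma}\label{super}
Suppose that $L$ and the $|\log X_i|$ are bounded by a constant, and that $m>1$ on
$[0,\theta]$, where $\theta>0$. Then there are $\delta_0,C>0$ with the following
property. If $u:\R\to[0,1]$ is nonincreasing, $u(0)\leq\delta_0$ and
\[
u(x)\geq1-\E\prod_{i=1}^L\bigl(1-u(x-\log X_i)\bigr),\qquad x\in\R,
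\]
then $u(x)\leq Ce^{-\theta x}$ for all $x$.
\end{lemma}

\begin{proof}
There is $y>0$ with $\inf_{t\geq0}(\log m(t)+ty)>\theta y$. If $m'(\theta)<0$, take
$y=-m'(\theta)/m(\theta)$, so that the infimum is attained at $t=\theta$. Otherwise
$\inf_{t\geq0}m(t)>1$, and any small $y$ will do.

Let $N_k:=\#\{v:|v|=k,\ S(v)\leq ky\}$. By the Cram\'er--Chernoff theorem,
$k^{-1}\log\E N_k$ converges to the infimum above. Fix $k$ with
$\E N_k\geq2e^{\theta ky}$. As $N_k$ is bounded, we can choose $\delta_0>0$ with
$\delta_0N_k\leq1$ a.s. Iterating the hypothesis $k$ times gives, for $x\geq0$,
\[
u(x)\geq1-\E\bigl(1-u(x+ky)\bigr)^{N_k}\geq\tfrac12\,u(x+ky)\,\E N_k
\geq e^{\theta ky}u(x+ky).
\]
The assertion follows with $C=e^{\theta ky}$.
\end{proof}

\begin{lemma}\label{dst}
\emph{(a)} The set of $\pi\in\Pi$ which have a branch is complete analytic.

\emph{(b)} If $\mathcal{R}$ is a Borel subset of a product of two Polish spaces, then
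the set of $x$ for which exactly one $y$ satisfies $(x,y)\in\mathcal{R}$ is coanalytic.
\end{lemma}

\begin{proof}
Part (b) is a theorem of Lusin; see Kechris (1995, Theorem 18.11).

The set in (a) is a projection of a closed subset of $\Pi\times\N^{\N}$, hence analytic.
A \emph{tree on $\N$} is a set of finite words over $\N$ which is closed under taking
prefixes. By Kechris (1995, Theorem 27.1), the trees on $\N$ which contain all prefixes
of some infinite word form a complete analytic set. Enumerate the finite words as
$w_0=\emptyset,w_1,\ldots$ so that every word comes after its proper prefixes. Given a
tree $\mathcal{T}$ and $k\geq1$, let $\pi(k)$ be the index of the longest proper prefix
of $w_k$ if $w_k\in\mathcal{T}$, and let $\pi(k):=0$ otherwise. The map
$\mathcal{T}\mapsto\pi$ is continuous, and $\pi$ has a branch if and only if
$\mathcal{T}$ contains all prefixes of an infinite word.
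\end{proof}

\end{document}
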